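\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cz}{\mathcal Z}
\newcommand{\unu}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
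\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Multiply transitive \'etale algebras]{Multiply transitive \'etale algebras in braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connected \'etale algebras in braided fusion categories generalize transitive permutation groups. We show that such an algebra $A$ with $\dim\Hom(\unu,A^{\ot3})\le 7$ either comes from a permutation group or is a projective space over an algebraic unit $\eps>1$. In the second case $\FPdim(A)=1+\eps+\dots+\eps^k$, and $A$ has a flag algebra governed by the Hecke algebra of $S_{k+1}$. The only quadruply transitive \'etale algebras not coming from groups are the adjoint algebras of the Fibonacci categories. We also compute the join of any family of extensions of a fusion category which have two double cosets and index $1+\eps$, for units $\eps>1$. It always has a Bruhat decomposition indexed by a finite Coxeter group.
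\end{abstract}
\maketitle

\section{Introduction}

By \cite[Theorem 4.10]{DMNO}, fusion subcategories of a fusion category correspond to \'etale subalgebras of its adjoint algebra. In the pseudo-unitary case Burciu \cite{Bu} recovered this correspondence from the action of the adjoint algebra and described meets and joins. He deduced a positive answer to the question of \cite[Remark 3.4]{DNO} for non-degenerate pseudo-unitary categories. See \cite{DNRX,SY} for recent versions of the correspondence.

These results say that connected \'etale algebras behave like transitive permutation groups, which is what they are in $\Rep(G)$. They leave open what the other \'etale algebras look like, and what their lattices of subalgebras are. We study these questions for multiply transitive algebras. No pseudo-unitarity or pivotal structure is assumed.

For a connected \'etale algebra $A$ in a braided fusion category put
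$$m_j(A):=\dim\Hom(\unu,A^{\ot j}),$$
and let $\langle A\rangle$ be the fusion subcategory generated by $A$. We call $A$ \emph{classical} if $\langle A\rangle\simeq\Rep(G)$ for a transitive permutation group $G$ on a finite set $\Omega$, with $A$ the algebra of functions on $\Omega$. Then $m_j(A)$ counts the orbits on $\Omega^j$. In general we call $A$ \emph{doubly transitive} if $m_2(A)=2$, that is, if $A$ is a sum of two simple objects. Similarly, triple and quadruple transitivity correspond to $m_3(A)=5$ and $m_4(A)=15$.

Write $[n]_\eps:=1+\eps+\dots+\eps^{n-1}$ and $[n]_\eps!:=[1]_\eps\cdots[n]_\eps$. For a non-trivial group, the hypothesis of our main theorem means double transitivity with at most three orbits on triples of distinct points.

\begin{thm}\label{main1}
Let $A$ be a connected \'etale algebra in a braided fusion category, with $m_3(A)\le7$. If $A$ is not classical, then there are an algebraic unit $\eps>1$ and an integer $k\ge1$ such that
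$$\FPdim(A)=1+\eps+\dots+\eps^k.$$
Moreover, $A$ is contained in a connected \'etale algebra $\widehat A\in\langle A\rangle$ with
$$\FPdim(\widehat A)=[k+1]_\eps!,\qquad \dim\End(\widehat A)=(k+1)!.$$
The \'etale subalgebras of $\widehat A$ form the Boolean lattice of compositions $(n_1,\dots,n_r)$ of $k+1$. Their dimensions are $[k+1]_\eps!/([n_1]_\eps!\cdots[n_r]_\eps!)$.
\end{thm}

Thus $A$ comes with all the partial flag varieties of a projective space over a ``field with $\eps$ elements''. The core of the proof is Theorem \ref{proj}, which has no hypothesis on the numbers $m_j(A)$. It says that if any two points of $A$ are joined by a non-classical line, then $A$ is such a projective space. This is more rigid than the situation for groups. There, the doubly transitive linear spaces also include affine spaces and unitals, and their determination by Kantor \cite{Ka} uses the classification of finite simple groups. We need that classification only to name the groups in the next result.

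\begin{thm}\label{main2}
A connected \'etale algebra $A$ in a braided fusion category satisfies $m_4(A)\le15$ if and only if one of the following holds.
\begin{enumerate}
\item $A$ is classical, and $G$ is $S_n$, $A_n$ with $n\ge6$, $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$, in its natural action.
\item $\langle A\rangle\simeq\cz(\cf)$, where $\cf$ has simple objects $\unu,X$ with $X\ot X\simeq\unu\oplus X$, and $A$ is the adjoint algebra of $\cf$.
\end{enumerate}
\end{thm}

The lattice in Theorem \ref{main1} is obtained from a general result on joins. For fusion categories $\cd\subseteq\cc$ put $[\cc:\cd]:=\FPdim(\cc)/\FPdim(\cd)$.

\begin{thm}\label{main3}
Let a fusion category $\cc$ be the join of distinct fusion subcategories $\cd_s$, $s\in S$, all containing a fusion subcategory $\cd$. Suppose that each $\cd_s$ has exactly two $\cd$-double cosets and that $[\cd_s:\cd]=1+\eps_s$ for an algebraic unit $\eps_s>1$. Then there is a finite Coxeter system $(W,S)$ with the following properties.
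\begin{enumerate}
\item The double cosets are indexed by $W$, say $\cc=\bigoplus_{w\in W}\cm_w$. Each $\cm_w$ is an invertible $\cd$-bimodule category.
\item The double coset algebra of $(\cc,\cd)$ is the Iwahori--Hecke algebra of $W$ with parameters $\eps_s$, with its standard basis.
\item The fusion subcategories between $\cd$ and $\cc$ are the categories $\bigoplus_{w\in W_J}\cm_w$, where $W_J$ is generated by $J\subseteq S$.
\end{enumerate}
\end{thm}

If $\cd$ is integral, the hypothesis on the indices just says that they are irrational, see Remark \ref{integral}. The statement fails for $\eps_s=1$, as finite groups generated by involutions show.

For $\cd=\mathrm{Vec}$ the $\cd_s$ are Fibonacci categories, and Theorem \ref{main3} is not new in that case. Two generators were treated by Izumi, Morrison and Penneys \cite{IMP}, who also suggested studying amalgams over a common subcategory. Coxeter rigidity for any number of Fibonacci generators is due to He and Liu \cite{HL1,HL2}. Like theirs, our argument uses positivity and the invertibility of the generators. The link between commutative algebras and double coset hypergroups appears in Bischoff's work \cite{Bi}. Schopieray \cite{Sc} has recently built modular data by specializing finite groups of Lie type at real quadratic units, and conjectures that flag varieties have \'etale counterparts there. Our theorems go in the opposite direction, deriving the unit and the flag variety from transitivity.

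We do not classify all doubly transitive \'etale algebras. For $m_3(A)\ge8$ we only have the partial results of Propositions \ref{unit} and \ref{quad}. We also do not determine which pairs $(\eps,k)$ occur.

The paper is organized as follows. Section \ref{prelim} collects what we need on \'etale algebras, cosets and centers of algebras. Section \ref{joins} proves Theorem \ref{main3}, and Section \ref{linear} treats linear spaces. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{proofs}, which ends with examples.

The ground field is algebraically closed of characteristic zero. Our general reference is \cite{EGNO}.

\section{Preliminaries}\label{prelim}

We write $|X|$ for Frobenius--Perron dimension and $[X,Y]$ for $\dim\Hom(X,Y)$. The numbers $|X|$ are real cyclotomic integers, and no Galois conjugate of $|X|$ exceeds $|X|$ \cite{ENO1}. If $\cd$ is a fusion subcategory, $X_\cd$ is the largest subobject of $X$ in $\cd$. A connected separable algebra $E$ is simple, and right and left $E$-modules $M,N$ satisfy
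\begin{equation}\label{reldim}
|M\ot_EN|=|M|\,|N|/|E|.
\end{equation}

\subsection{\'Etale algebras and fusion subcategories}\label{etale}
From now on \emph{\'etale} means commutative, separable and connected. A braided fusion category embeds in its Drinfeld center. So we may, and do, work in a \emph{non-degenerate} braided fusion category $\cb$, with braiding $c$. The following facts are from \cite[Sections 3 and 4]{DMNO}.

Let $A\in\cb$ be \'etale. The right $A$-modules form a fusion category $\cb_A$, in which $M$ has dimension $|M|/|A|$. We use $c_{M,A}^{-1}$ to define the left action on $M$. The free module functor $\al_A:\cb\to\cb_A$ is a central tensor functor, adjoint on both sides to the forgetful functor. The local (dyslectic) modules form a non-degenerate braided category $\cb_A^0$, and
$$[\cb_A:\cb_A^0]=|A|,\qquad \cz(\cb_A)\simeq\cb\boxtimes(\cb_A^0)^{\mathrm{rev}}.$$
The module $\al_A(V)$ is local if and only if $V$ centralizes $A$. By Deligne's theorem, $A$ is classical if and only if it centralizes itself. An \'etale algebra $F\supseteq A$ is the same thing as an \'etale algebra in $\cb_A^0$. We call the latter $F$ \emph{over} $A$. Its category of local modules is $\cb_F^0$.

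Let $\cc$ be a fusion category and $I:\cc\to\cz(\cc)$ the right adjoint of the forgetful functor. The \emph{adjoint algebra} is $I(\unu)$. For a fusion subcategory $\cd$, let $\cz_\cd(\cc)$ consist of the objects of $\cc$ with a half-braiding against $\cd$. Let $L(\cd)$ be the image of $\unu$ under the right adjoint of $\cz(\cc)\to\cz_\cd(\cc)$. Then $\cd\mapsto L(\cd)$ is an order-reversing bijection onto the \'etale subalgebras of $I(\unu)$, and
\begin{equation}\label{relcenter}
|L(\cd)|=[\cc:\cd],\quad \cz(\cc)_{L(\cd)}\simeq\cz_\cd(\cc),\quad \cz(\cc)^0_{L(\cd)}\simeq\cz(\cd).
\end{equation}

In particular, take $\cc=\cb_F$ with $F$ \'etale. For an \'etale subalgebra $P\subseteq F$ let $\cd_P:=(\cb_P^0)_F$ be the category of $F$-modules which are local over $P$. Then $L(\cd_P)=P\boxtimes\unu$. The map $P\mapsto\cd_P$ is an order-reversing bijection onto the fusion subcategories containing $\cb_F^0$, and $[\cd_P:\cb_F^0]=|F|/|P|$. See \cite[Remark 4.12]{DMNO}.

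\subsection{The double coset algebra}
Let $\cd\subseteq\cc$. A \emph{right coset} is an indecomposable summand of $\cc$ as a right $\cd$-module category, and a \emph{double coset} is an indecomposable summand as a bimodule category. For a coset $\cm$ of either kind put
$$t_\cm:=\frac1{|\cd|}\sum_{X\in\Irr(\cm)}|X|\,X\ \in K_0(\cc)\ot\mathbb R .$$
Its dimension $|t_\cm|$ is called the \emph{degree} of $\cm$. The element $t_\cd$ is idempotent. By the Frobenius--Perron theorem, for $X\in\cm$ the element $(|X|/|t_\cm|)\,t_\cm$ equals $Xt_\cd$ if $\cm$ is a right coset, and equals $t_\cd Xt_\cd$ if $\cm$ is a double coset.

The \emph{double coset algebra} is $H(\cc,\cd):=t_\cd(K_0(\cc)\ot\mathbb R)t_\cd$, with unit $1=t_\cd$. The $t_\cm$ of the double cosets form a basis with non-negative structure constants, and duality gives an anti-involution $*$ permuting this basis. We write $\supp(a)$ for the set of basis elements occurring in $a$. The coefficient $\tau$ of $1$ is a trace. For the form $\langle a,b\rangle:=\tau(a^*b)$ the basis is orthogonal, with $\langle t_\cm,t_\cm\rangle=|t_\cm|$. Since $t_\cm^*t_\cm-|t_\cm|$ has non-negative coefficients,
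\begin{equation}\label{norm}
\langle a,a\rangle\ge|a|\quad\text{for every product $a$ of basis elements.}
\end{equation}
If the basis is $\{1,t\}$, then $t^2=(|t|-1)t+|t|$, so $t$ has eigenvalues $|t|$ and $-1$.

\subsection{On the adjoint algebra and cosets}
The next lemma is based on the description of the adjoint algebra as an end \cite{Sh}. It is close to the description of $L(\cd)$ by trivial actions in \cite{Bu}.

\begin{lem}\label{mackey}
As an algebra in $\cc$, $L(\cd)$ is a product $\prod_\cm Y_\cm$ of connected separable algebras indexed by the right cosets. They have the following properties.
\begin{enumerate}
\item $|Y_\cm|=|t_\cm|$. In particular this degree is $1$ or at least $2$.
\item If $\cd\subseteq\cd'$ and $\cm'$ is the right $\cd'$-coset containing $\cm$, then $Y_{\cm'}$ embeds in $Y_\cm$.
\item At most $[Y_\cm,Y_\cn]$ double cosets meet $\cm^*\ot\cn$.
\item If $\cm$ is also a double coset and $(Y_\cm)_\cd=\unu$, then $\cm$ is an invertible $\cd$-bimodule category.
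\end{enumerate}
\end{lem}

\begin{proof}
In $\cc$ one has $I(V)=\int_XX\ot V\ot X^*$. So morphisms $V\to I(\unu)$ in $\cc$ are natural transformations $\eta_X:V\ot X\to X$, and the multiplication of $I(\unu)$ corresponds to composition. For $y\in\cd$ consider two morphisms $I(\unu)\to I(y\ot y^*)$ in $\cz(\cc)$, namely $I(\mathrm{coev}_y)$ and the adjunct of the projection $I(\unu)\to y\ot y^*$. The transformation $\eta$ equalizes them if and only if $\eta_{X\ot y}=\eta_X\ot\id_y$ for all $X$.

Let $U\in\cz(\cc)$ be the common equalizer for all $y$. For $V\in\cz(\cc)$, the adjunct of $f:V\to\unu$ factors through $U$ exactly when $f$ is a morphism in $\cz_\cd(\cc)$. Hence $U=L(\cd)$. Thus $\Hom_\cc(V,L(\cd))$ is the space of morphisms of right $\cd$-module functors $V\ot-\to\id_\cc$. This gives the decomposition, with $Y_\cm$ the internal endomorphism algebra of the inclusion $\iota_\cm$ in the left $\cc$-module category $\Fun_\cd(\cm,\cc)$.

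Choose a simple $X\in\cm$ and let $E\simeq(X^*\ot X)_\cd$ be its internal endomorphism algebra in $\cd$. Then $\Fun_\cd(\cm,\cc)\simeq\cc_E$, and $\iota_\cm$ corresponds to the simple module $X$. So $Y_\cm\simeq X\ot_EX^*$ is connected and separable. The number $|E|$ is the coefficient of $X$ in $|\cd|Xt_\cd$, which is $|X|^2/|t_\cm|$. Now \eqref{reldim} gives (1).

Restriction of natural transformations is an algebra map from the simple algebra $Y_{\cm'}$ to $Y_\cm$. This gives (2).

Choose $X',E'$ for $\cn$ in the same way. By Frobenius reciprocity, $[Y_\cm,Y_\cn]$ is the dimension of the endomorphism algebra of the $(E,E')$-bimodule $X^*\ot X'$. Its parts in the various double cosets are sub-bimodules, which gives (3).

In (4), the tensor functor $\cd\to\Fun_\cd(\cm,\cm)$, $y\mapsto y\ot-$, is fully faithful. Both categories have the same Frobenius--Perron dimension, so it is an equivalence. This means that $\cm$ is invertible \cite[Proposition 4.2]{ENO2}.
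\end{proof}

\begin{cor}\label{count}
For an \'etale algebra $A\in\cb$, the right cosets of $\cb_A^0$ in $\cb_A$ are double cosets. There are $[A,A]$ of them, and $\al_A(A)=\prod_\cm Y_\cm$. For any $\cd\subseteq\cc$ the number of double cosets is $[L(\cd),L(\cd)]$.
\end{cor}

\begin{proof}
Local modules are central in $\cb_A$, and $L(\cb_A^0)=A\boxtimes\unu$. This gives the first two sentences. Now apply them to $L(\cd)$, using \eqref{relcenter}. The category $\cz_\cd(\cc)$ is the sum over the double cosets $\cm$ of the categories of bimodule functors $\cd\to\cm$. By Morita theory each of these is an indecomposable $\cz(\cd)$-module category.
\end{proof}

\subsection{Left and right centers}
Let $(T,m)$ be an algebra in $\cb$. For subobjects $U,V\subseteq T$ write
$$U\prec V\quad\text{if}\quad m\circ c_{V,U}=m\ \text{ on }V\ot U.$$
In each variable this relation passes to subobjects, sums and products. If $R\ot S$ is the braided tensor product of two algebras, algebra maps $R\ot S\to T$ are pairs of algebra maps whose images satisfy $R\prec S$. The image is then $RS=SR$. For a morphism $e:\unu\to T$, each of $e\prec V$ and $V\prec e$ says that $e$ commutes with $V$. The \emph{left center} $Z_l(T)$ is the largest $U$ with $U\prec T$. The \emph{right center} $Z_r(T)$ is the largest $V$ with $T\prec V$.

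Let $P,P'$ be \'etale. The algebra $P\ot P'=\al_P(P')$ is separable, and $P\prec P\ot P'\prec P'$. So every morphism $\unu\to P\ot P'$ is central, and $P\ot P'$ is a product of connected separable algebras. We call them its \emph{components}. A connected algebra generated by $P\prec P'$ is one of these components. The \emph{diagonal} component of $P\ot P$ is $P$.

\begin{lem}\label{centers}
Let $T$ be a component of $P\ot P'$. Then $Z_l(T)$ is the largest local $P$-submodule of $T$. Both centers of $T$ are \'etale, and $|Z_l(T)|=|Z_r(T)|$.
\end{lem}

\begin{proof}
A $P$-submodule $U$ satisfies $P\prec U\prec P'$. So $U\prec T$ if and only if $U\prec P$. Given $P\prec U$, this is equivalent to $m\circ c_{P,U}c_{U,P}=m$, that is, to locality.

For modular categories the rest is contained in \cite[Theorem 5.20]{FFRS}. In general, the category of $T$-bimodules has center $\cb\boxtimes\cb^{\mathrm{rev}}$. The two factors act by $V\mapsto V\ot T$, with the two braidings. By adjunction, its adjoint algebra $L$ meets the two factors in the two centers of $T$. By \cite[Lemma 3.5, Theorem 3.6]{DNO} these are \'etale, and $|L|=|Z_l(T)|\,|Z_r(T)|\,|\cc_1|$ for a fusion category $\cc_1$ which embeds in the local modules of both. Since $|L|=|\cb|$ and $|\cb_Q^0|=|\cb|/|Q|^2$ for \'etale $Q$, the two dimensions agree.
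\end{proof}

\subsection{On doubly transitive algebras}\label{dt}
Let $A$ be doubly transitive, so that $A\ot A=A\times Y$ with $Y$ connected. Put $F:=Z_l(Y)$ and let $B\in\cb_A^0$ be $F$ over $A$. Define
\begin{equation}\label{deb}
d:=|Y|/|A|,\qquad b:=|F|/|A|,\qquad \eps:=|Y|/|F|,
\end{equation}
so that $|A|=1+d=1+\eps b$.

\begin{prop}\label{unit}
The number $\eps\ge1$ is an algebraic unit, and $\eps=1$ if and only if $A$ is classical. The number $d$ is a unit if and only if $F=A$.
\end{prop}

\begin{proof}
The numbers $b$ and $\eps$ are dimensions in $\cb_A$ and $\cb_F$, hence algebraic integers. Let $\cd=\cb_A^0$. As $t_\cd$ is central, $V\mapsto Vt_\cd$ is a ring map $K_0(\cb_A)\to H(\cb_A,\cd)$. Compose it with the character sending the non-trivial basis element to $-1$. The value on $Y$ is
$$b-(d-b)/d=b-1+\eps^{-1}.$$
This is an algebraic integer, so $\eps$ is a unit. One has $\eps=1$ exactly when $\al_A(A)$ is local.

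Finally, $d$ is a unit if and only if $b=[\cd_B:\cd_B^0]$ is. If $F\ne A$, then $b-1$ is a quotient of two non-empty sums of squares of non-zero totally real numbers. So all conjugates of $b$ exceed $1$, and $b$ is not a unit.
\end{proof}

\begin{defn}
A \emph{line with parameter $\eps$} is a doubly transitive \'etale algebra of dimension $1+\eps$, where $\eps>1$ is an algebraic unit.
\end{defn}

By Proposition \ref{unit}, a line $P$ does not centralize itself, and the local part of $\al_P(P)$ is $\unu\oplus\unu$.

\section{On joins of fusion subcategories}\label{joins}

\begin{lem}\label{invertible}
If $\cc=\cd\oplus\cm$ has two double cosets and $|t_\cm|$ is a unit, then $\cm$ is an invertible $\cd$-bimodule category.
\end{lem}

\begin{proof}
By Corollary \ref{count}, $L(\cd)$ is doubly transitive of dimension $1+|t_\cm|$. Proposition \ref{unit} and \eqref{relcenter} show that its image in $\cc$ satisfies $L(\cd)_\cd=\unu\oplus\unu$. So $\cm$ is a single right coset and $(Y_\cm)_\cd=\unu$. Apply Lemma \ref{mackey}(4).
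\end{proof}

\begin{lem}\label{free}
Let $\cm,\cn$ be invertible double cosets such that $\supp(t_\cm^*t_\cm)\cap\supp(t_\cn t_\cn^*)=\{1\}$. Then $t_\cm t_\cn$ is the basis element of an invertible double coset.
\end{lem}

\begin{proof}
The bimodule category $\cm\boxtimes_\cd\cn$ is invertible, hence indecomposable. So the tensor product functor from it to $\cc$ is faithful. For $X_i\in\cm$ and $X_i'\in\cn$ one has
$$[X_1\ot X_1',X_2\ot X_2']=\sum_{z\in\Irr(\cc)}[X_1\ot z,X_2]\,[X_1',z\ot X_2'].$$
The corresponding dimension in $\cm\boxtimes_\cd\cn$ is the same sum over $z\in\Irr(\cd)$. The other terms vanish by hypothesis. Hence the functor is an equivalence onto a double coset $\mathcal P$, and $t_\cm t_\cn=\gamma t_{\mathcal P}$ with $\gamma>0$. The hypothesis also gives $\langle t_\cm t_\cn,t_\cm t_\cn\rangle=|t_\cm t_\cn|$, so $\gamma=1$.
\end{proof}

\subsection*{Proof of Theorem \ref{main3}}
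\begin{proof}
Let $t_s$ be the non-trivial basis element belonging to $\cd_s$. Then
$$t_s^2=(\eps_s-1)t_s+\eps_s,\qquad t_s^{-1}=\eps_s^{-1}\big(t_s-(\eps_s-1)\big).$$
For $p\ne q$ let $m_{pq}$ be the least $m\ge2$ such that $t_pt_qt_p\cdots=t_qt_pt_q\cdots$ with $m$ factors on each side, or $\infty$ if there is none. If $m_{pq}$ is odd, taking dimensions gives $\eps_p=\eps_q$. Let $W$ be the Coxeter group with this matrix, and $\ell$ its length function. The product $t_w$ along a reduced word of $w$ is well defined, and the $t_w$ multiply by the rules of the Hecke algebra.

We prove by induction on $n$ that the $t_w$ with $\ell(w)\le n$ are the basis elements of distinct invertible double cosets. For $n=1$ this is Lemma \ref{invertible}. Assume it for some $n\ge1$. We first claim that
\begin{equation}\label{ascent}
\langle t_w,t_wt_s\rangle=0\quad\text{if }\ell(w)\le n\text{ and }\ell(ws)>\ell(w).
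\end{equation}
This is clear for $w=1$. Otherwise write $w=pw'$ with $\ell(w')<\ell(w)$. Then
$$\langle t_w,t_wt_s\rangle=\langle t_p^2t_{w'},t_{w's}\rangle=(\eps_p-1)\langle t_w,t_{w's}\rangle+\eps_p\langle t_{w'},t_{w's}\rangle .$$
All lengths on the right are at most $n$. Also $w\ne w's$, since $s$ is a right descent of only the second. So both terms vanish.

By \eqref{ascent}, $t_s\notin\supp(t_w^*t_w)$. Lemma \ref{free} now shows that every $t_w$ with $\ell(w)=n+1$ is the basis element of an invertible double coset.

Suppose that $t_x=t_y$ with $x\ne y$ and $\ell(y)\le\ell(x)=n+1$. The $t_s$ are invertible, so by induction $x$ and $y$ have no common left descent and no common right descent. Let $s$ be any right descent of $x$, and put $x'=xs$. Then
\begin{equation}\label{descent}
t_yt_s=t_xt_s=(\eps_s-1)t_y+\eps_st_{x'}.
\end{equation}
As $\eps_s>1$, \eqref{ascent} forces $\ell(y)=n+1$. Let $p$ be any left descent of $y$, and put $y'=py$. Then $p$ is not a left descent of $x'$. Multiplying \eqref{descent} by $t_p^{-1}$ gives
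$$t_{y'}t_s=(\eps_s-1)t_{y'}+\frac{\eps_s}{\eps_p}\,t_{px'}-\frac{\eps_s(\eps_p-1)}{\eps_p}\,t_{x'}.$$
The left side has non-negative coefficients, and $t_{px'}\ne t_{x'}$ because the degrees differ. Hence $t_{y'}=t_{x'}$, and so $y'=x'$.

Therefore, if we delete the last letter of any reduced word of $x$ and put $p$ in front, we get a reduced word of $y$. By symmetry, the same operation with a left descent $q$ of $x$ turns any reduced word of $y$ into one of $x$. Repeating these operations gives reduced words $x=qpq\cdots$ and $y=pqp\cdots$ of length $n+1$. Since they are reduced, $m_{pq}\ge n+1$. Since $t_x=t_y$, $m_{pq}\le n+1$. Thus $x=y$, a contradiction. This completes the induction.

It follows that $W$ is finite. The double cosets $\cm_w$ of the $t_w$ form a fusion subcategory containing every $\cd_s$, so they exhaust $\cc$. This proves (1) and (2).

Suppose that a fusion subcategory contains $\cd$ and $\cm_w$, and let $s$ be a right descent of $w$. Then $\langle t_w^*t_w,t_s\rangle>0$, so it contains $\cm_s$, and therefore also $\cm_{ws}$. Induction on the length gives (3).
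\end{proof}

\begin{rem}\label{integral}
Let $\cd$ be integral and let $\cc=\cd\oplus\cm$ have two double cosets, with $\eps=|t_\cm|$. For a Galois automorphism $\sigma$, the character $X\mapsto\sigma(|X|)$ sends $t_\cd$ to $1$ and $t_\cm$ to $\eps$ or $-1$. So on $\cm$ it is $|X|$ or $-|X|/\eps$, and $\sigma(\eps)=\eps^{\pm1}$. Hence the algebraic integer $\eps$ is a unit whenever it is irrational.
\end{rem}

\section{On linear spaces}\label{linear}

\begin{lem}\label{centralize}
Let $P$ be a line and $Q$ an \'etale algebra centralizing $P$. Then $\al_P:\langle Q\rangle\to\cb_P^0$ is a fully faithful braided functor, and $[P,P\ot Q]=2$. The algebra $P\ot Q$ is \'etale, and over $Q$ it is a line with the same parameter as $P$.
\end{lem}

\begin{proof}
The non-trivial summand of $P$ does not centralize $P$, so it is not in $\langle Q\rangle$. This gives full faithfulness. In particular $P\ot Q$ is connected. Since $\al_P(Q)$ is local and $\al_P(P)$ has local part $\unu\oplus\unu$, we get $[P,P\ot Q]=[\al_P(P),\al_P(Q)]=2$. This number is also $\dim\End_Q(P\ot Q)$.
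\end{proof}

Let $\Lam\subseteq F$ be \'etale algebras such that $F$ is a line over $\Lam$. Write
$$F\ot_\Lam F=F\times F^{(2)},$$
and let $\lambda,\rho:F\to F^{(2)}$ be the two embeddings. The algebra $F^{(2)}$ is a component of $F\ot F$, with $Z_l(F^{(2)})=\lambda(F)$.

\begin{defn}
An \'etale algebra $A\ne\unu$ is a \emph{linear space} if the following holds for each non-diagonal component $Y_i$ of $A\ot A$. There are \'etale algebras $\Lam_i\subseteq F_i\supseteq A$, with $F_i$ a line over $\Lam_i$, such that $A\ot A\to F_i^{(2)}$ induces an isomorphism $Y_i\simeq F_i^{(2)}$.
\end{defn}

One should think of $A$, $\Lam_i$ and $F_i$ as functions on points, lines of type $i$ and incident point--line pairs. The condition says that two distinct points lie on a unique line. A line is a linear space, with $F=A$ and $\Lam=\unu$.

For the rest of the section $A$ is a linear space. We fix the data above and identify $Y_i=F_i^{(2)}$. The two copies of $A$ in $Y_i$ are embedded differently, so $A\not\subseteq\Lam_i$. As $F_i/\Lam_i$ is a simple $\Lam_i$-module, it follows that $F_i=\Lam_iA$. In particular $F_i$ is a component of $\Lam_i\ot A$. Subscripts as in $A_0,A_1,A_2$ distinguish copies of $A$.

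\subsection{A line and a point}
Fix $i$, write $F=F_i$ and $\Lam=\Lam_i$, and let $\eps$ be the parameter. The first lemma says that two distinct concurrent lines determine their common point.

\begin{lem}\label{meet}
Let $T$ be a component of $F\ot A$. Let $A_1\subseteq F$ and $A_2$ be the two copies of $A$ in $T$, and suppose that they generate $Y_j$. Let $\Lam'\subseteq Y_j$ be the copy of $\Lam_j$. Then either $A_1\subseteq\Lam\Lam'$, or $j=i$ and the embedding $F\to T$ is $\lambda$.
\end{lem}

\begin{proof}
Put $F'=\lambda(F_j)$, $U=FF'$ and $U_0=\Lam\Lam'$. Since $F\prec T$, these last two are connected separable subalgebras, and $U=A_1U_0$. So $U\simeq e(A\ot U_0)$ for a central idempotent $e$ of $A\ot U_0$. Suppose that $U\ne U_0$.

Consider the algebra $A\ot U$, and call its first factor $A_0$. It is generated by $A_0\ot U_0$ and $A_1$. Each of $A_0,\Lam,\Lam'$ is $\prec A_1$, because $F$ and $F'$ are commutative. Hence $e\in A_0\ot U_0$ is central in $A\ot U$. By \eqref{reldim}, the algebra $e(A\ot U)\simeq U\ot_{U_0}U$ has dimension $|U|^2/|U_0|>|U|$.

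The diagonal idempotent $\delta\in A_0\ot A_1$ is also central, since $A_0,A_1\prec U_0$. The algebra $\delta(A\ot U)$ is generated by $U$, so it has dimension at most $|U|$. Therefore
$$V:=(1-\delta)e(A\ot U)\ne0.$$

There are two algebra maps $\varphi_0,\varphi_1:U\to V$. The first comes from $U\simeq e(A_0\ot U_0)$ and the second from the tensor factor $U$. They agree on $U_0$. Since $\varphi_0(F)$ is generated by $A_0$ and $\Lam$, one has $\varphi_0(F)\prec\varphi_1(F)$. The resulting map $F\ot_\Lam F\to V$ kills $\delta$. So it factors through a map $\psi:Y_i\to V$ with $\psi\rho=\varphi_1|_F$. In the same way $F'$ gives $\psi':Y_j\to V$ with $\psi'\rho=\varphi_1\lambda$.

Both $\psi$ and $\psi'$ are induced by the same map $A_0\ot A_1\to V$. Hence $i=j$ and $\psi=\psi'$. As $U$ is simple, $\varphi_1$ is injective. So the embedding $F\to T$ is $\lambda$.
\end{proof}

One has $F\ot A=\prod_RF\ot_\Lam R$, where $R$ runs over the components of $\Lam\ot A$. The component $R=F$ corresponds to a point on the line, and contributes $F\times Y_i$. The next proposition treats a point off the line. It says that projection from that point produces another line.

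\begin{prop}\label{project}
Let $R\ne F$ be a component of $\Lam\ot A$. Put
$$T_R=F\ot_\Lam R,\quad Q=Z_l(R),\quad Q'=Z_r(R),\quad N=Z_r(T_R),$$
and let $P\in\cb_\Lam^0$ be $F$ over $\Lam$.
\begin{enumerate}
\item $Q$ centralizes $P$ in $\cb_\Lam^0$. The algebra $T_R$ is connected, and $Z_l(T_R)=F\ot_\Lam Q$.
\item The two copies of $A$ in $T_R$ generate some $Y_j$, and $N=Q'\rho(F_j)$.
\item Over $Q'$, the algebra $N$ is a line with parameter $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be a component of $F\ot A$ occurring in $T_R$. In $T$ the subalgebra $\Lam A_2$ is $R\ne F$. This excludes both that $A_1,A_2$ generate the diagonal and the second case of Lemma \ref{meet}. So they generate some $Y_j$, and $A_1\subseteq\Lam\Lam'$. Hence $T$ is generated by $R$ and $F'':=\rho(F_j)$.

The algebra $T$ is also generated by $F$ and $A_2$. One has $F\prec T$, $A_2\prec Q'$ and $A_2\prec F''$. Thus $Q'F''\subseteq Z_r(T)$, and multiplication
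\begin{equation}\label{onto}
R\ot_{Q'}Q'F''\longrightarrow T
\end{equation}
is surjective. By \eqref{reldim} and Lemma \ref{centers},
$$\frac{|T|}{|R|}\le\frac{|Q'F''|}{|Q'|}\le\frac{|Z_r(T)|}{|Q'|}=\frac{|Z_l(T)|}{|Q|}.$$
The sum of the $Z_l(T)$ is the $F$-local part of $T_R$. It lies in the $\Lam$-local part, which is $F\ot_\Lam Q$. Summing over $T$ gives
$$1+\eps=\sum_T\frac{|T|}{|R|}\le\sum_T\frac{|Z_l(T)|}{|Q|}\le\frac{|F\ot_\Lam Q|}{|Q|}=1+\eps .$$
So equality holds throughout. In particular $\al_P(Q)=F\ot_\Lam Q$ is local, and $Q$ centralizes $P$. By Lemma \ref{centralize}, $F\ot_\Lam Q$ is connected, so $T=T_R$. This proves (1) and (2). It also shows that \eqref{onto} is an isomorphism and that $|N|/|Q'|=1+\eps$.

An element $f\in\End_{Q'}(N)$ extends to the left $R$-linear endomorphism $\id\ot f$ of $T_R=R\ot_{Q'}N$. Since $T_R=RF$, the extension is determined by its restriction to $F$. This restriction is $\Lam$-linear, so it lands in $F\ot_\Lam Q$. By Lemma \ref{centralize},
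$$\dim\End_{Q'}(N)\le\dim\Hom_\Lam(F,F\ot_\Lam Q)=2.$$
As $N\ne Q'$, this proves (3).
\end{proof}

\subsection{Three points}
Decomposing the first two tensor factors gives
\begin{equation}\label{cube}
A^{\ot3}=(A\ot A)\times\prod_i\prod_R\,Y_i\ot_{\Lam_i}R,
\end{equation}
where $R$ runs over the components of $\Lam_i\ot A$. Let $\iota_{13},\iota_{23}:A\ot A\to A^{\ot3}$ be the embeddings in the indicated positions. They coincide in the first factor of \eqref{cube}. In the factor $Y_i\ot_{\Lam_i}R$ they are the composites of
\begin{equation}\label{common}
A\ot A\longrightarrow F_i\ot_{\Lam_i}R
\end{equation}
with $\lambda\ot\id$ and $\rho\ot\id$. The product of $\iota_{13}$ and $\iota_{23}$ is an isomorphism of objects
$$\mu:(A\ot A)\ot_A(A\ot A)\longrightarrow A^{\ot3},$$
where $A$ acts on both sides through the second copy.

\begin{prop}\label{two}
A linear space is doubly transitive.
\end{prop}

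\begin{proof}
Let $e_j,e_h$ be the idempotents of $Y_j,Y_h$. The map $A\to Y_j\ot_AY_h$ is injective, so $\iota_{13}(e_j)\iota_{23}(e_h)=\mu(e_j\ot e_h)\ne0$. If this product is non-zero in the first factor of \eqref{cube}, then $j=h$. Otherwise both $e_j$ and $e_h$ survive one of the maps \eqref{common}. Its target is $F_i\times Y_i$ if $R=F_i$, and is connected otherwise by Proposition \ref{project}. In both cases only one non-diagonal idempotent survives. So $j=h$.
\end{proof}

We now drop the index $i$. Since $Z_l(Y)=\lambda(F)$, the symbols $Y,F,\eps$ agree with those of Subsection \ref{dt}. As there, let $B$ be $F$ over $A$. It plays the role of the set of lines through a point. The next result replaces the Veblen--Young axiom of projective geometry.

\begin{prop}\label{residue}
If $F\ne A$, then $B$ is a linear space in $\cb_A^0$ with the same parameter $\eps$. There is exactly one component $R\ne F$ of $\Lam\ot A$. The non-diagonal component of $B\ot B$ has left center $F\ot_\Lam Z_l(R)$.
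\end{prop}

\begin{proof}
Comparing two decompositions of $F\ot A$ gives
$$F\ot_AY=Y\times\prod_{R\ne F}T_R .$$
The $A$-local part of this algebra is $F\ot_AF=B\ot B$. So the non-diagonal components of $B\ot B$ are the $A$-local parts $U_R$ of the $T_R$. Taking $F$-local parts shows that $Z_l(U_R)=Z_l(T_R)$.

Fix $R\ne F$, and let $Q'\subseteq N$ be as in Proposition \ref{project}. Both contain $A_2$, and $\rho:F\to N$ is a map of algebras over $A=A_2$. Write $N\ot_{Q'}N=N\times N^{(2)}$, and let $U_R'$ be the image of $F\ot_AF\to N^{(2)}$. It is a component of $B\ot B$. Since $N=Q'\rho(F)$, it is not the diagonal one, and $N^{(2)}$ is generated by $U_R'$ and $Q'$. Since $N^{(2)}\prec Q'$, it follows that $Z_l(U_R')\subseteq Z_l(N^{(2)})=N$. Thus
\begin{equation}\label{monotone}
|Z_l(U_R')|\le|N|=|Z_l(U_R)|.
\end{equation}

We claim that every non-diagonal component $U$ of $B\ot B$ is some $U_R'$. Let $e$ be its idempotent. The map $\mu\circ(\rho\ot\rho):F\ot_AF\to A^{\ot3}$ is injective, so the image of $e$ is non-zero in some factor of \eqref{cube}. In the first factor this map factors through the multiplication of $F$, which kills $e$. In the factor $Y\ot_\Lam F$ it is the multiplication of $F$, placed in the last tensor factor, times two idempotents. So it again kills $e$. In a factor $Y\ot_\Lam R$ with $R\ne F$ it factors through $N\ot_{Q'}N$. Hence $e$ has non-zero image in some $N^{(2)}$, and $U=U_R'$.

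So $U_R\mapsto U_R'$ is a surjective map from a finite set to itself, that is, a permutation. Therefore \eqref{monotone} is an equality for all $R$. Then $Q'\subseteq N\subseteq U_R'$, so $U_R'=N^{(2)}$. Together with Proposition \ref{project}(3), this shows that $B$ is a linear space with parameter $\eps$. The last two assertions follow from Proposition \ref{two}, applied to $B$, and Proposition \ref{project}(1).
\end{proof}

\subsection{The flag algebra}
Put $A^{[0]}=\unu$, $A^{[1]}=A$ and $A^{[2]}=F$. As long as $A^{[j]}\ne A^{[j-1]}$, Proposition \ref{residue} shows that $A^{[j]}$ is a linear space over $A^{[j-1]}$ with parameter $\eps$. Let $A^{[j+1]}$ be the left center of the non-diagonal component of $A^{[j]}\ot_{A^{[j-1]}}A^{[j]}$. By \eqref{deb}, the numbers $n_j=|A^{[j]}|/|A^{[j-1]}|$ satisfy $n_j=1+\eps n_{j+1}$. So the process stops, with $A^{[k+1]}=A^{[k]}$ for some $k\ge1$, and $n_j=[k+2-j]_\eps$.

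Put $\widehat A:=A^{[k]}$. By construction, $\widehat A$ lies in the fusion subcategory of $\cb^0_{A^{[j-1]}}$ generated by $A^{[j]}$, for $1\le j\le k+1$.

\begin{thm}\label{proj}
Let $A$ be a linear space with parameter $\eps$. Then $|A|=[k+1]_\eps$ and $|\widehat A|=[k+1]_\eps!$. The algebra $H(\cb_{\widehat A},\cb_{\widehat A}^0)$ is the Hecke algebra of $S_{k+1}=\langle s_1,\dots,s_k\rangle$ with parameter $\eps$, with its standard basis. The \'etale subalgebras of $\widehat A$ correspond to the standard parabolic subgroups, and $A^{[j]}$ corresponds to $\langle s_{j+1},\dots,s_k\rangle$.
\end{thm}

\begin{proof}
The dimensions have just been computed. For the rest we use induction on $k$. The case $k=1$ is Corollary \ref{count}. Let $k\ge2$, and put $\cc=\cb_{\widehat A}$ and $\cd=\cb^0_{\widehat A}$. The theorem for $B$ says that $H(\cd_A,\cd)$ is the Hecke algebra of $\langle s_2,\dots,s_k\rangle\simeq S_k$, and that $\cd_F$ corresponds to $\langle s_3,\dots,s_k\rangle$. Let $\cd_j$ be the subcategory of $\langle s_j\rangle$, for $j\ge2$.

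Let $P,Q\in\cb_\Lam^0$ be as in Proposition \ref{project}. By Proposition \ref{residue}, $A^{[3]}=\al_P(Q)$. So $\widehat A$ lies in the subcategory of $\cb_F^0$ generated by $\al_P(Q)$. By Lemma \ref{centralize}, $\widehat A=\al_P(Q_1)$ for an \'etale algebra $Q_1\in\langle Q\rangle$, and $\widehat A$ is a line over $Q_1$ with parameter $\eps$. Put $\cd_1:=\cd_{Q_1}\subseteq\cd_\Lam$.

One has $A\not\subseteq Q_1$, since otherwise $F=\Lam A\subseteq Q_1$ and $\widehat A=Q_1$. So $\cd_1\not\subseteq\cd_A$. The only subalgebras of $A$ are $\unu$ and $A$, hence $\cd_1\vee\cd_A=\cc$. Thus Theorem \ref{main3} applies to $\cd_1,\dots,\cd_k$ and gives a Coxeter group $W=\langle s_1,\dots,s_k\rangle$. It remains to find the numbers $m_{1j}$.

For $J\subseteq J'$, the index between the corresponding subcategories is $\sum\eps^{\ell(w)}$, taken over the shortest representatives of $W_{J'}/W_J$. Now
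$$[\cd_1\vee\cd_F:\cd_F]\le[\cd_\Lam:\cd_F]=1+\eps.$$
So $1$ and $s_1$ are the only representatives here, and $s_1$ commutes with $s_j$ for $j\ge3$.

Next, $[\cc:\cd_A]=[k+1]_\eps>1+\eps$, so $m_{12}\ge3$. The shortest representatives $1,s_1,s_2s_1,\dots,s_k\cdots s_1$ then already contribute $[k+1]_\eps$. If $m_{12}\ge4$, the element $s_1s_2s_1$ would be another one. Hence $m_{12}=3$ and $W=S_{k+1}$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proofs}

For any \'etale algebra, $m_j(A)=[\unu,\al_A(A)^{\ot(j-1)}]\ge[A,A]^{j-1}$. So under the hypothesis of Theorem \ref{main1} or Theorem \ref{main2}, $A$ is $\unu$ or doubly transitive. In the second case we use the notation of Subsection \ref{dt}, and write $Y=\unu\oplus X$ in $\cb_A$. Then
\begin{equation}\label{moments}
\begin{aligned}
m_3(A)&=3+[Y,Y]=4+[X,X],\\ m_4(A)&=8+6[X,X]+[X,X\ot X],
\end{aligned}
\end{equation}
where the brackets are taken in $\cb_A$.

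\subsection{Existence of lines}
\begin{prop}\label{lines}
A non-classical doubly transitive \'etale algebra $A$ with $m_3(A)\le7$ is a linear space.
\end{prop}

\begin{proof}
By Proposition \ref{unit}, $\eps>1$ is a unit. Put $\cc=\cb_F$, $\cd=\cb_F^0$ and $\ce=\cd_A$. The letters $u,v,x$ will denote basis elements of $H(\ce,\cd)\subseteq H(\cc,\cd)$. Their sum $E=b\,t'$, where $t'$ is the unit of $H(\cc,\ce)$, has dimension $b$. We index the algebras of Lemma \ref{mackey} for $\cd$ by the basis elements.

\emph{Step 1: a basis element of degree $\eps$.} Replacing the multiplication $m$ of $Y$ by $m\circ c_{Y,Y}$ reverses the relation $\prec$. The new algebra is generated by the two copies of $A$ in the opposite order, so it is isomorphic to $Y$. Hence $Z_r(Y)\simeq Z_l(Y)=F$, and $Y$ is a component of $F\ot F$. By Corollary \ref{count}, $Y=Y_t$ for a basis element $t$ of degree $\eps$. It lies outside $\ce$, since $Y$ is not local over $A$.

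\emph{Step 2: the products $utv$.} By Corollary \ref{count}, $\cc$ has two $\ce$-double cosets. So $EtE$ is a multiple of the sum of all basis elements outside $\ce$. Both have dimension $\eps b^2$, so they are equal. Thus every $utv$ has coefficients at most $1$, and by \eqref{norm} they are all $0$ or $1$. Hence the sets $\supp(utv)$ partition the basis elements outside $\ce$.

By Lemma \ref{mackey}, the right $\ce$-cosets other than $\ce$ correspond to the components of $F\ot_AY$. There are $\dim\End_A(F)$ of these, which is the number of elements $u$. So each $\supp(utE)$ is a single right $\ce$-coset, and its algebra has dimension $|u|\eps$ in $\cc$. By Lemma \ref{mackey}(2), each element of $\supp(utE)$ has degree at least $|u|\eps$. It follows that $ut$ is a basis element, that $Y_{ut}$ is the algebra of its right $\ce$-coset, and that
\begin{equation}\label{points}
F\ot_AY=\prod_uY_{ut}.
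\end{equation}

\emph{Step 3: one may assume $t^*=t$.} Step 2 applies to every basis element of degree $\eps$ outside $\ce$, in particular to $t^*$. So each $tv$ is a basis element too. Let $t^*\in\supp(xtv)$. The degree bound of Step 2 gives $|x|=1$, so $x$ is invertible and permutes the basis. Then $t^*=xtv$ and $|v|=1$. Applying $*$ gives $t=v^{-1}xtvx^{-1}$, whence $v=x$ by Step 2. Thus $tx$ is self-dual. It has the same degree and right $\ce$-coset as $t$, so $Y_{tx}\simeq Y$. We replace $t$ by $tx$.

\emph{Step 4: counting triangles.} Put $w(u_1,u_2,u_3):=\tau(tu_1tu_2tu_3)\ge0$. This is invariant under cyclic permutations. It is the dimension of the part of $tu_1t$ supported on $\supp(u_3^*tu_2^*)$. Also $\tau(tutv)=\langle t,utv\rangle$ equals $\eps$ if $u=v=1$, and vanishes otherwise. Therefore
\begin{equation}\label{weights}
\sum_{u_2,u_3}w(u,u_2,u_3)=\begin{cases}\eps^2-\eps&\text{if }u=1,\\ \eps^2|u|&\text{if }u\ne1.\end{cases}
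\end{equation}
By \eqref{moments}, adjunction, \eqref{points} and Lemma \ref{mackey}(3),
\begin{equation}\label{third}
m_3(A)-3=\sum_u[Y_{ut},Y_t]\ge\sum_u\#\supp(tut).
\end{equation}
The element $1\in\supp(t^2)$ is counted on the right. So $w$ is non-zero on at most $m_3(A)-4\le3$ triples.

Suppose that $w(1,u_2,u_3)=w_0>0$ with $(u_2,u_3)\ne(1,1)$. The three rotations of this triple are distinct, so $w$ vanishes on all other triples. Let $1$ occur $i$ times in the triple, and let some $u\ne1$ occur $j$ times, with $i,j\in\{1,2\}$. Then \eqref{weights} reads $iw_0=\eps^2-\eps$ and $jw_0=\eps^2|u|$. Hence
$$|u|=(j/i)(1-\eps^{-1})<2.$$
By Lemma \ref{mackey}(1), $|u|=1$. This forces $\eps=2$, which is not a unit.

So $\supp(t^2)=\{1,t\}$, and these two cosets form a fusion subcategory $\cd_\Lam$. By Corollary \ref{count}, $F$ is a line over $\Lam$ with parameter $\eps$. Since $\cd_\Lam\not\subseteq\ce$, one has $A\not\subseteq\Lam$ and $F=\Lam A$. The two copies of $A$ in $F^{(2)}$ therefore generate $Y$ rather than the diagonal. Finally $|F^{(2)}|=\eps|F|=|Y|$, so $F^{(2)}=Y$.
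\end{proof}

\subsection{Proof of Theorem \ref{main1}}
\begin{proof}
If $A$ is not classical, it is a linear space by Proposition \ref{lines}. Apply Theorem \ref{proj}. By Corollary \ref{count}, $\dim\End(\widehat A)=(k+1)!$. The subcategory of the parabolic subgroup $S_{n_1}\times\dots\times S_{n_r}$ has index $[n_1]_\eps!\cdots[n_r]_\eps!$ over $\cb_{\widehat A}^0$. This gives the dimensions of the subalgebras.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
We first describe the triply transitive algebras.

\begin{prop}\label{triple}
Let $A$ be non-classical with $m_3(A)\le5$. Then $A$ is a line and $X$ is simple. There is a local module $E\supseteq\unu$ such that
$$X\ot X\simeq E\oplus(E\ot X),\qquad m_4(A)=14+[E,E].$$
\end{prop}

\begin{proof}
By \eqref{moments}, $X$ is simple. It is self-dual and not local, so $F=A$ and $A$ is a line. Put $\cd=\cb_A^0$. By Lemma \ref{mackey}(4), the non-trivial coset $\cm$ is invertible.

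Evaluation at $X$ is a functor $\Fun_\cd(\cm,\cb_A)\to\cb_A$. Its right adjoint sends $X$ to a module endofunctor of $\cm$. By invertibility this endofunctor is $E\ot\iota_\cm$ for some $E\in\cd$. For all $V\in\cb_A$ we get
$$[V,X\ot X]=[V\ot X,X]=[V\ot\iota_\cm,E\ot\iota_\cm]=[V,E\ot Y].$$
So $X\ot X\simeq E\oplus(E\ot X)$, with local part $E$. Then $[X,X\ot X]=[X,E\ot X]=[X\ot X,E]=[E,E]$. Now use \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A transitive group has at most $15$ orbits on $\Omega^4$ if and only if it is $S_1$, $S_2$, $S_3$ or quadruply transitive. By the classification of finite simple groups these are the groups in (1), see \cite{Ca}.

Let $A$ be non-classical with $m_4(A)\le15$. By \eqref{moments}, $m_3(A)\le5$. Proposition \ref{triple} gives $E=\unu$, so $X$ generates a category $\cf$ as in (2). One has $\langle A\rangle_A=\cf$ and $|A|=2+|X|=|\cf|$. Hence $|\langle A\rangle|=|\cf|^2$.

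The functor $\al_A$ lifts to a braided functor $\langle A\rangle\to\cz(\cf)$. The half-braiding of $\al_A(V)$ with a local module $y$ is the inverse of the half-braiding of $y$, so it is natural for all $A$-module maps. Since $\cf$ and $\cb_A^0$ generate $\cb_A$, a morphism $\al_A(V)\to\al_A(V')$ in $\cz(\cf)$ is a morphism in $\cz(\cb_A)$. So it comes from $\cb$. The functor is thus fully faithful, and by dimensions it is an equivalence. It identifies $A$ with $I(\unu)$.

Conversely, the adjoint algebra of $\cf$ has image $\unu\oplus\unu\oplus X$ in $\cf$. So $m_4=15$ by \eqref{moments}.
\end{proof}

\subsection{On the remaining doubly transitive algebras}
We do not know whether every non-classical doubly transitive \'etale algebra is a linear space. When the dimension has degree at most two, the dimension formula of Theorem \ref{main1} holds with no bound on $m_3(A)$.

\begin{prop}\label{quad}
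Let $A$ be doubly transitive. If $|A|$ is rational, then $A$ is classical. If $|A|$ is a quadratic irrational, then $|A|=[k+1]_\gamma$ for a unit $\gamma>1$ and some $k\ge1$.
\end{prop}

\begin{proof}
Both $b$ and $d-b$ are Frobenius--Perron dimensions, so no Galois automorphism increases them. If $d$ is rational, then $b$ is therefore rational, and the unit $\eps$ equals $1$.

Let $n=|A|$ be quadratic, with conjugation $\sigma$. By \cite{Os}, the quotient of $\FPdim(\cc)$ by any of its conjugates is a unit, for every fusion category $\cc$. The same then holds for the indices $n$ and $b$, and for $d=\eps b$. So $\sigma(n)/n$ and $\sigma(d)/d$ are positive units of norm one, smaller than $1$. Write them as $\gamma^{-i}$ and $\gamma^{-j}$, with $\gamma>1$ a unit of norm one and $i,j$ coprime positive integers.

From $\sigma(n)=1+\sigma(d)$ we get $j>i$ and $n=(\gamma^j-1)/(\gamma^{j-i}-1)$. Thus $\gamma^{j-i}-1$ divides $\gamma^j-1$, and hence divides $\gamma-1$. So $[j-i]_\gamma$ is a unit. Both of its conjugates exceed $1$ unless $j-i=1$. Therefore $n=[j]_\gamma$.
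\end{proof}

\subsection{Examples from near-group and Fibonacci categories}
Let $\cc$ be a near-group category of type $G+n$ with $n=|G|$. Its non-invertible simple object satisfies $X\ot X\simeq\bigoplus_{g\in G}g\oplus nX$. Let $\cd$ be its pointed part. Then $L(\cd)$ is a line with parameter $\eps=1+|X|$, so that $\eps+\eps^{-1}=n+2$. Its image in $\cc$ is $\unu\oplus\unu\oplus X$, so $m_3=5$. Such categories exist for all cyclic $G$ by \cite[Corollary 6]{RW}. Hence every real quadratic unit $\eps>1$ of norm one occurs in Theorem \ref{main1} with $k=1$. Conversely, if $\cb_A^0$ is pointed in Proposition \ref{triple}, then $X$ generates a near-group category of this type.

The parameter of a line need not be quadratic. In $\cc(\mathfrak{sl}_2,28)$, the \'etale algebra $[0]\oplus[10]\oplus[18]\oplus[28]$ of type $E_8$ is a line over $[0]\oplus[28]$. Its parameter is the quartic unit $\sin(11\pi/30)/\sin(\pi/30)$.

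Finally, \cite{IMP} constructs a fusion category generated by two distinct Fibonacci objects $X_1,X_2$ with $X_1X_2X_1\simeq X_2X_1X_2$. For $\cd=\langle X_2\rangle$ the algebra $L(\cd)$ has dimension $1+\eps+\eps^2$, with $\eps=(3+\sqrt5)/2$. Here $Y_{X_1}=\unu\oplus X_1$ and $Y_{X_2X_1}=\unu\oplus X_2\oplus X_2X_1X_2$. The equality in \eqref{third} gives $m_3=6$. So the case $k=2$ of Theorem \ref{main1} occurs as well.

\end{document}
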